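\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mbar}{\overline M}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\disc}{\mathsf d}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Multiplicities of the Discriminant and Pixton's Relations}
\author{Claude}
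\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Each component of the discriminant of a generically semisimple
  cohomological field theory gives tautological relations by
  cancellation of poles.
  We show that these are Pixton's relations if and only if the
  component has multiplicity one.
  We assume neither convergence nor the existence of a unit.
  A multiple component gives no relation of degree less than $g$ on
  $M_{g,n}$.

  We also construct a convergent homogeneous theory with flat unit
  whose discriminant is a single multiple component.
  Thus Janda's comparison theorem requires an additional hypothesis,
  and multiplicity one is the exact condition for each component.
\end{abstract}

\section{Introduction}

\subsection{Frobenius manifolds}

The tangent spaces of a Frobenius manifold \cite{Du96} are commutative
algebras.
They are semisimple away from the zeros of the discriminant $\disc$,
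the determinant of the trace form.
In the best understood degeneration, exactly two idempotents collide
along a hypersurface.
Hertling showed that the multiplication is then of dihedral type
\cite{He99}, and that a holomorphic genus one potential forces the type
to be $A_2$ \cite{He01}.
In that case $\disc$ vanishes to first order.

More than two idempotents can also collide along a hypersurface.
For $F$-manifolds there are examples in \cite[Section~20]{He99}; see
also the discussion in \cite{Re22}.
Theorem~\ref{thm:struct} gives a property shared by all these other
degenerations, including those in which the unit has a pole: each
colliding idempotent, divided by its norm, is a logarithmic vector
field.

\subsection{Cohomological field theories}

A cohomological field theory (CohFT) is a system of classes on the
moduli spaces $\Mbar_{g,n}$ of stable curves.
Its genus zero part defines a formal Frobenius manifold.
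At semisimple points, the Givental--Teleman classification
\cite{Gi01,Te12} expresses the CohFT as a sum of tautological classes
over stable graphs.
The coefficients have poles along the discriminant, and these poles
must cancel in cohomology.

One might expect the existence of a CohFT to rule out all degenerations
other than $A_2$.
This is not the case.
Theorem~\ref{thm:example} gives a convergent homogeneous CohFT of
dimension $28$, with flat unit, in which all idempotents collide along
a hyperplane.

\subsection{Tautological relations}

For Witten's $3$-spin class, Pandharipande, Pixton and Zvonkine
\cite{PPZ15} showed that the cancellation of poles gives Pixton's
relations \cite{Pi12}.
The main theorem of Janda \cite[Theorem~3.3.6]{Ja18} asserts that the
same ideal arises from every convergent, generically semisimple CohFT
with flat unit and nonempty discriminant.
The flat unit is one obstacle to applying this to the negative $r$-spin
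relations \cite{CGG22}.
Genlik and Janda \cite{GJ26} treat those relations using an extension
to CohFTs with vacuum, which they quote from a companion paper that we
have not seen.

Our main result, Theorem~\ref{thm:main}, applies to all generically
semisimple CohFTs, with no assumption of convergence, unit or vacuum.
A component of multiplicity one gives exactly Pixton's ideal.
Any other component gives no relation of degree less than $g$ on
$M_{g,n}$, not even $\kappa_1=0$ on $M_2$.
So a CohFT yields all of Pixton's relations if and only if $\disc$ has
a simple factor.

Together with Theorem~\ref{thm:example}, this shows that
\cite[Theorem~3.3.6]{Ja18} is false as stated.
The gap is in \cite[Theorem~2.2.2]{Ja18}, where Hertling's
classification is quoted without the hypothesis that only two
idempotents collide.
Janda's argument does treat simple components of convergent CohFTs with
flat unit, and for simple components we follow his strategy of
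comparing with the $A_2$-theory by a regular $R$-matrix.
We do not decide whether the relations from a multiple component are
always \emph{contained} in Pixton's ideal; see
Section~\ref{sec:open}.

\subsection*{Plan of the paper}

Section~\ref{sec:frob} describes a Frobenius manifold at the generic
point of a component of its discriminant.
Sections~\ref{sec:def} and~\ref{sec:reconstr} set up the
reconstruction in the strata algebra, and the main results are stated
in Section~\ref{sec:taut}.
In Section~\ref{sec:local} we separate the colliding idempotents from
the others.
Simple components are treated in Section~\ref{sec:simple} and multiple
components in Section~\ref{sec:multiple}.
The example is constructed in Section~\ref{sec:example}.

\section{Frobenius manifolds}
\label{sec:frob}

\subsection{Definition and basic properties}

Let $V$ be an $N$-dimensional complex vector space with a nonsingular
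symmetric form $\eta$.
We write $\langle\ ,\ \rangle$ for the dual form, $\omega^\sharp$ for
the vector dual to a covector $\omega$, and $V_R$ for $V\otimes R$.
Let $A$ be the ring of formal power series on $V$.

\begin{definition}
  A \emph{formal Frobenius manifold} is a series $\Phi\in A$ for which
  the product on $V_A$ given by
  $\eta(X\star Y,Z)=\partial_X\partial_Y\partial_Z\Phi$, for
  $X,Y,Z\in V$, is associative.
  No unit is required.
  Its \emph{discriminant} $\disc\in A$ is the determinant of the form
  $\tr(X\star Y\star\,\cdot\,)$ in a basis of $V$.
  It is \emph{generically semisimple} if $\disc\ne0$.
\end{definition}

Assume $\disc\ne0$.
Over an algebraic closure of $\Frac A$ the algebra has no nilpotents,
so it has a basis of orthogonal idempotents $e_1,\dots,e_N$.
The dual basis consists of the characters $\chi_i$.
With $\Delta_i=\eta(e_i,e_i)^{-1}$, we have
\[
  \chi_i^\sharp=\Delta_ie_i,\qquad
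  \langle\chi_i,\chi_j\rangle=\delta_{ij}\Delta_i,\qquad
  \disc\in\CC^*\cdot\prod_i\Delta_i.
\]

Derivatives act on tensors coefficientwise.
A covector $\omega$ is \emph{closed} if $(\partial_X\omega)(Y)$ is
symmetric in $X$ and $Y$.
The $\chi_i$ are closed.
Indeed, differentiating $\chi_i(Y\star Z)=\chi_i(Y)\chi_i(Z)$ and then
putting $Z=e_i$ gives
$(\partial_X\chi_i)(Y)=\Phi^{(4)}(X,Y,e_i,\chi_i^\sharp)$.

\subsection{Components of the discriminant}
\label{sec:components}

Fix an irreducible $D\in A$, and let $m\ge0$ be its multiplicity in
$\disc$.
Choose $X_0\in V$ with $D\nmid\partial_{X_0}D$.
In the completion of $A_{(D)}$, successive approximation gives a
uniformizer $t$ with $\partial_{X_0}t=1$.
The completion is then $\Bbbk_0[\![t]\!]$, where $\Bbbk_0$ is the
kernel of $\partial_{X_0}$.
Let $\Bbbk$ be an algebraic closure of $\Bbbk_0$, and put
$\cO=\Bbbk[\![t]\!]$ and $K=\Frac\cO$.
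We work in the field $\overline K$ of Puiseux series, with $\ord t=1$.
The order of a tensor is the least order of its coefficients.
A tensor of nonnegative order is called \emph{integral}, and $O(t^a)$
stands for a tensor of order at least $a$.
We write $\dot h=\partial_{X_0}h$.

The derivations $\partial_X$, $X\in V$, commute with $\partial_{X_0}$.
Hence they preserve $\Bbbk_0$, and $\dd t\in V^*_\Bbbk$.
They extend to $\overline K$ by
\[
  \dd h=\dot h\,\dd t+\sum_a t^a\,\dd h_a
  \qquad\text{for } h=\sum_a h_at^a,\quad h_a\in\Bbbk.
\]
We call an integral vector $Y$ \emph{logarithmic} if $\dd t(Y)=O(t)$.
In this case $\ord\partial_Yh\ge\ord h$ for all $h$.

\begin{lemma}
  \label{lem:closed}
  Let $\omega\in V^*_{\overline K}$ be closed.
  \begin{enumerate}
  \item If $\ord\omega>0$, then $\omega=\omega(X_0)(\dd t+O(t))$.
  \item If $\ord\omega\ge a$, where $a\le-1$, and $Y$ is logarithmic,
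    then $\ord\omega(Y)\ge a+1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $p=\omega(X_0)$.
  Closedness gives $\dot\omega=\dd p$, so the $t$-derivative of
  $\omega-p\,\dd t$ is $\sum t^a\dd p_a$.
  Therefore $\omega=p\,\dd t+\theta+O(t^{\ord p+1})$ with
  $\theta\in V_\Bbbk^*$.
  Both claims follow, since $\theta=0$ in the first case.
\end{proof}

The values of the $\chi_i$ on $V$ are eigenvalues of matrices over
$\cO$, so they are integral.
We group the indices $i$ into \emph{blocks} according to the reduction
$\bar\chi_i\in V_\Bbbk^*$.
Hensel's lemma, applied after adjoining a unit, gives an orthogonal
decomposition into ideals $V_\cO=\bigoplus_BV_B$, where
$V_B\otimes\overline K$ is spanned by the $e_i$ with $i\in B$.
If the reduction belonging to $B$ is nonzero, then $V_B$ is a local
algebra with a unit $e_B$, and we call $B$ \emph{unital}.
At most one block is not unital.
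A unital block with one element $i$ is called \emph{trivial}; in this
case $\Delta_i\in\cO^*$.

\begin{theorem}
  \label{thm:struct}
  If $m=0$, all blocks are trivial.
  If $m>0$, there is exactly one nontrivial block $B$, and it is of one
  of the following types.
  \begin{itemize}
  \item[(I)] $V_B\cong\cO[x]/(x^2-t^m)$, and the component of $X_0$ in
    $V_B$ is $\alpha+\beta x$ with $\beta\in\cO^*$.
  \item[(II)] For every $i\in B$, the vector $\Delta_ie_i$ is
    logarithmic and $\ord\Delta_i\ge2$.
    In particular, $m\ge2$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Let $B$ be nontrivial, with reduction $\bar\chi$.
  Put $B^+=B$ if $B$ is unital.
  Otherwise put $B^+=B\cup\{0\}$, where $\chi_0=0$.
  Then $|B^+|\ge2$.
  With $p_i=\chi_i(X_0)$, Lemma~\ref{lem:closed} gives
  \begin{equation}
    \label{eq:difference}
    \chi_i-\chi_j=(p_i-p_j)(\dd t+O(t)),\qquad i\ne j\in B^+.
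  \end{equation}
  For $i\in B$, evaluation on $\chi_i^\sharp$ yields
  \begin{equation}
    \label{eq:Delta}
    \Delta_i=(p_i-p_j)\bigl(\dd t(\chi_i^\sharp)+O(t)\bigr),
  \end{equation}
  so $m>0$.
  By \eqref{eq:difference}, $\dd t$ vanishes on the reductions of all
  other summands of $V_\cO$.
  Since $\dd t\ne0$, there cannot be two nontrivial blocks.

  Suppose $B$ is unital with two elements.
  Completing the square and comparing discriminants gives
  $V_B\cong\cO[x]/(x^2-t^m)$.
  The difference of the two characters has order $m/2$.
  By \eqref{eq:difference}, so does its value $2\beta t^{m/2}$ on
  $X_0$.
  This is type (I).

  In all other cases we claim that
  \begin{equation}
    \label{eq:congruent}
    \chi_i=\bar\chi+O(t),\qquad i\in B^+.
  \end{equation}
  If $B$ has one element, this follows from Galois invariance over
  $K$.
  If $|B^+|\ge3$, we evaluate \eqref{eq:difference} on $X_0\star X_0$
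  and find $p_i+p_j=\dd t(X_0\star X_0)+O(t)$ for all $i\ne j$.
  Hence all $p_i$, and then all $\chi_i$, are congruent modulo $t$.
  Their average is Galois invariant and so lies in $V_\cO^*$.
  This proves \eqref{eq:congruent}.

  By \eqref{eq:Delta} and \eqref{eq:congruent}, it remains to show
  $\dd t(\bar\chi^\sharp)=0$.
  We may assume $\bar\chi\ne0$.
  Then $V_B/tV_B$ is a local Frobenius algebra of dimension at least
  three, with maximal ideal $\mathfrak m$.
  Its socle is the line spanned by $\bar\chi^\sharp$.
  So $\mathfrak m^2\ne0$, and the socle lies in $\mathfrak m^2$.
  By \eqref{eq:difference}, $\dd t$ is a derivation at $\bar\chi$, and
  therefore vanishes on $\mathfrak m^2$.
\end{proof}

\section{Cohomological Field Theories}

\subsection{Definitions}
\label{sec:def}

\begin{definition}
  A \emph{CohFT} on $(V,\eta)$ is a system of $S_n$-equivariant tensors
  \[
    \Omega_{g,n}\in H^{2*}(\Mbar_{g,n})\otimes(V^*)^{\otimes n},
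    \qquad 2g-2+n>0,
  \]
  whose pull-backs under the gluing maps are obtained by inserting
  $\eta^{-1}$ at the node.
  A \emph{flat unit} is a vector $\mathbf 1$ with
  $\Omega_{0,3}(\,\cdot\,,\cdot\,,\mathbf 1)=\eta$ and
  $\Omega_{g,n+1}(\dots,\mathbf 1)=\pi^*\Omega_{g,n}$.
  We do not assume that one exists.
\end{definition}

Throughout, $\pi$ denotes a forgetful map, $\xi$ denotes a gluing map,
and degrees are complex degrees.
The \emph{shift}
$\sum_k\frac1{k!}\pi_*\Omega_{g,n+k}(\dots,\mathbf t,\dots,\mathbf t)$
is a CohFT over $A$.
We denote it by $\Omega$ as well.
It satisfies
\begin{equation}
  \label{eq:shift}
  \partial_X\Omega_{g,n}=\pi_*\Omega_{g,n+1}(\dots,X),
\end{equation}
and $\Omega_{0,3}$ defines a formal Frobenius manifold.
We call $\Omega$ generically semisimple if this manifold is, and
\emph{convergent} if all the series converge on a common neighborhood
of the origin.

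Let $\cS_{g,n}$ be the strata algebra over $\CC$ \cite{Pi12,PPZ15}.
It has a basis of stable graphs decorated with monomials in $\kappa$-
and $\psi$-classes, and a decoration exceeding the dimension of a
vertex is zero.
Products, push-forwards and pull-backs are given by the standard
formulas, and the projection formula holds.
Let $q\colon\cS_{g,n}\to H^*(\Mbar_{g,n})$ be the natural map.
The \emph{smooth part} of an element of $\cS_{g,n}$ is its component on
the graph without edges.

\subsection{Reconstruction}
\label{sec:reconstr}

Let $F\supset\CC$ be an algebraically closed field.

\begin{definition}
  A \emph{frame} consists of covectors $\ell_i(z)\in V_F^*[\![z]\!]$
  and invertible series $y_i(z)\in F[\![z]\!]$, for $i=1,\dots,N$, such
  that $\langle\ell_i(z),\ell_j(-z)\rangle=\delta_{ij}$.
  Its \emph{vacuum} is the vector $\mathbf v(z)$ with
  $\ell_i(\mathbf v)=y_i$.
  We write
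  \[
    y_i(z)=y_i(0)\exp\Bigl(-\sum_{k\ge1}a_{ik}z^k\Bigr),\qquad
    w_i=\frac{\ell_i}{y_i}=\sum_{k\ge0}w_{ik}z^k.
  \]
  Its \emph{graph sum} $\tOm_{g,n}(v_1,\dots,v_n)\in\cS_{g,n}\otimes F$
  runs over stable graphs with vertices colored by $1,\dots,N$, with
  weight $1/|\Aut|$ and the following decorations:
  \begin{itemize}
  \item $\mathsf K[y_i]=y_i(0)^{-\kappa_0}\exp(\sum_ka_{ik}\kappa_k)$
    at a vertex of color $i$, where $\kappa_0=2g_v-2+n_v$,
  \item $\ell_i(\psi_j)(v_j)$ at the $j$th leg, if it has color $i$,
  \item $E_{ij}(\psi,\psi')=
    (\delta_{ij}-\langle\ell_i(\psi),\ell_j(\psi')\rangle)/(\psi+\psi')$
    at an edge with colors $i$ and $j$.
  \end{itemize}
\end{definition}

This is the theory $RT\omega$ of \cite[Section~2]{PPZ15}: in the basis
of normalized idempotents, the $\ell_i$ are the rows of $R^{-1}$ and
the $y_i$ are the coordinates of $\sum_ie_i-T(z)/z$.
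We have $\chi_i=w_{i0}$ and $\Delta_i=y_i(0)^{-2}$.
A vacuum that is independent of $z$ is a flat unit.
The gluing axiom holds already in the strata algebra.
Indeed, in the pull-back to a boundary divisor, splitting a vertex
contributes $\delta_{ij}$ and an existing edge contributes
$-(\psi+\psi')E_{ij}$.

The smooth part of the graph sum is
\begin{equation}
  \label{eq:smooth}
  \sum_i\Delta_i^{g-1}\exp\Bigl(\sum_ka_{ik}\kappa_k\Bigr)
  \prod_{j=1}^n\frac{\ell_i(\psi_j)(v_j)}{y_i(0)}.
\end{equation}
Let $L(z)=1+L_1z+\cdots$ be the matrix expressing the $\ell_i(z)$ in
terms of the $\ell_j(0)$.
Then $L_1$ is symmetric, and the two graphs of $\Mbar_{1,1}$ give
\begin{equation}
  \label{eq:genus1}
  \int_{\Mbar_{1,1}}q\tOm_{1,1}(v)
  =\frac1{24}\sum_iw_{i1}(v)-\frac12\sum_i\chi_i(v)(L_1)_{ii}.
\end{equation}

\begin{theorem}[Teleman \cite{Te12}]
  \label{thm:teleman}
  Every CohFT over $F$ with semisimple quantum product agrees, for
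  $n\ge1$, with $q\tOm$ for some frame.
\end{theorem}

This is the form of the classification without flat unit that is also
used in \cite{CGG22,GJ26}.
The case of general $F$ reduces to $F=\CC$, since a CohFT is defined
over a countable field.

The frame is unique up to permuting the pairs $(\ell_i,y_i)$ and
changing their signs.
To see this, recall that the monomials of a fixed degree in $\kappa$-
and $\psi$-classes are independent in $H^*(M_{g,n})$ for large $g$
\cite{Lo96}.
The quantum product determines $e_i$ and $\Delta_i$.
Then \eqref{eq:smooth} with $n=2$, $v_2=e_i$ and $\psi_2=0$ determines
$a_{ik}$ and $\ell_i/y_i(0)$.
The same argument over $F[\epsilon]/(\epsilon^2)$ shows that a first
order variation of a frame is determined by the variation of $q\tOm$.

The next lemma is a version in the strata algebra of the flatness
equations of \cite{Gi01,Te12}.

\begin{lemma}
  \label{lem:shift}
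  For any frame and any $X\in V_F$, we have
  $\pi_*\tOm_{g,n+1}(\dots,X)=\delta_X\tOm_{g,n}$, where $\delta_X$ is
  the first order variation of the frame given by
  \begin{equation}
    \label{eq:flat}
    z\,\delta_X\ell_i=\ell_i\circ(\chi_i(X)-X\star),\qquad
    z\,\delta_Xy_i=\chi_i(X)y_i-\ell_i(X).
  \end{equation}
\end{lemma}
\begin{proof}
  The variation preserves the frame condition because $X\star$ is
  self-adjoint.
  Fix a graph for $\Mbar_{g,n}$.
  The extra leg lies at one of its vertices, or at a new trivalent
  rational vertex on a leg or an edge.

  At a vertex of color $i$, the identity
  $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$ leaves us with the factor
  $w_i(\psi_{n+1})(X)$.
  Its nonconstant terms push forward to
  $\sum_{k\ge0}w_{i,k+1}(X)\kappa_k=\delta_X\log\mathsf K[y_i]$.
  By the string equation, its constant term replaces the decoration
  $h(\psi)$ of one half-edge by $\chi_i(X)(h(\psi)-h(0))/\psi$.

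  We add these last terms to those with a new vertex.
  Put $U=\diag(\chi_i(X))$.
  At a leg the result is
  \[
    U\frac{L(z)-1}z+E(z,0)U=\frac{[U,L(z)]}z,
  \]
  as required.
  At an edge, where $E=(1-L(z)L(z')^t)/(z+z')$, the result is
  \begin{multline*}
    U\frac{E-E(0,z')}z+\frac{E-E(z,0)}{z'}U+E(z,0)UE(0,z')\\
    =\frac{UE}z+\frac{EU}{z'}+\frac{L(z)UL(z')^t-U}{zz'}=\delta_XE.
    \qedhere
  \end{multline*}
\end{proof}

Now let $\Omega$ be generically semisimple, and take the frame of its
shift over the algebraic closure of $\Frac A$.
By uniqueness, the Galois group permutes the frame up to signs, so
$\tOm$ has coefficients in $\Frac A$.
By \eqref{eq:shift}, Lemma~\ref{lem:shift} and the uniqueness of
variations, \eqref{eq:flat} holds with $\delta_X=\partial_X$.
In particular, \eqref{eq:shift} holds for $\tOm$.
We also obtain
\begin{equation}
  \label{eq:riccati}
  \begin{gathered}
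    z(\partial_Xw_i)(Y)=w_i(X)w_i(Y)-w_i(X\star Y),\\
    w_{i1}=\tfrac12\dd\log\Delta_i,\qquad w_{i,k+1}=\dd a_{ik}.
  \end{gathered}
\end{equation}
Thus all $w_{ik}$ are closed.
Putting $X=e_i$ gives the recursion
\begin{equation}
  \label{eq:recursion}
  w_{ik}=\partial_{e_i}w_{i,k-1}-\sum_{j=1}^{k-1}w_{ij}(e_i)\,w_{i,k-j}.
\end{equation}

\subsection{Relations in the tautological ring}
\label{sec:taut}

A \emph{tautological ideal} is a system of ideals of the $\cS_{g,n}$
that is stable under relabeling, under forgetful push-forward, and
under gluing to arbitrary classes.

\begin{definition}
  \label{def:relations}
  The ideal $\cI^\Omega$ of a generically semisimple CohFT is the
  smallest tautological ideal modulo which all $\tOm_{g,n}$ with
  $n\ge1$ have coefficients in $A$.
  For an irreducible $D\in A$, we define $\cI_D^\Omega$ in the same
  way, with $A_{(D)}$ in place of $A$.
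\end{definition}

These ideals lie in $\ker q$.
Since $A$ is factorial, $\cI^\Omega=\sum_D\cI_D^\Omega$.
With a flat unit, the classes with $n=0$ add nothing, because
$(2g-2)\tOm_{g,0}=\pi_*(\psi_1\tOm_{g,1}(\mathbf 1))$.
So for the germ of a convergent CohFT we recover
\cite[Definition~3.3.1]{Ja18}.

Let $\cP$ be the ideal of the $3$-spin theory, or $A_2$-theory, which
we normalize to have potential $\frac12t_0^2t+\frac1{24}t^4$.
Its graph sum has coefficients in $\CC[t^{\pm1}]$.
By \cite{PPZ15}, $\cP$ is the ideal of Pixton's relations.
Their smooth parts include the Faber--Zagier relations, such as
$\kappa_1=0$ on $M_2$.

\begin{theorem}
  \label{thm:main}
  Let $\Omega$ be a generically semisimple CohFT, not necessarily
  convergent and not necessarily with a unit.
  Let $D$ be an irreducible factor of its discriminant $\disc$.
  \begin{enumerate}
  \item If $D$ has multiplicity one, then $\cI_D^\Omega=\cP$.
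  \item If $D$ has higher multiplicity, then the smooth part of every
    element of $(\cI_D^\Omega)_{g,n}$ vanishes in all degrees less
    than $g$.
  \end{enumerate}
  Moreover, $\cI^\Omega$ is the sum of these ideals.
  Consequently, $\cI^\Omega\supseteq\cP$ if and only if $\disc$ has a
  simple factor, and $\cI^\Omega=\cP$ if $\disc$ is squarefree and not
  a unit.
\end{theorem}

The second case occurs under all the hypotheses of \cite{Ja18}.

\begin{theorem}
  \label{thm:example}
  There is a convergent, generically semisimple CohFT $\Omega$ of
  dimension $28$, with flat unit and homogeneous of conformal
  dimension $3$, whose discriminant is $t^{168}$ times a unit, where
  $t$ is a flat coordinate.
  In particular, $\cI^\Omega$ does not contain $\cP$.
\end{theorem}

\begin{remark}
  For a convergent CohFT, Theorem~\ref{thm:main} shows that the germs
  at all points of the discriminant give Pixton's ideal if and only if
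  the divisor of $\disc$ is reduced.
  This holds when $V_A$ is a normal ring with unit at each point, as it
  is for unfoldings of isolated hypersurface singularities.
  Indeed, $V_B$ is then a discrete valuation ring, and a uniformizer
  violates \eqref{eq:congruent}.
  So $B$ has type (I), and Lemma~\ref{lem:m1} below gives $m=1$.
\end{remark}

\subsection{Local decomposition}
\label{sec:local}

We fix $D$ and use the notation of Section~\ref{sec:components}.
Frames over $\overline K$ make sense for any free $\cO$-module with a
unimodular symmetric form.
The \emph{ideal of a frame} is the smallest tautological ideal modulo
which its graph sum is integral for $n\ge1$.
For the frame of $\Omega$, it is $\cI_D^\Omega$.
For a series of endomorphisms $G(z)$, let $G^\dagger$ be the adjoint of
$G(-z)$.
We call $G$ \emph{symplectic} if $G(0)=1$ and $G^\dagger G=1$.
The following lemma adapts \cite[Sections~3.4 and~3.5]{Ja18}.

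\begin{lemma}
  \label{lem:operations}
  The ideal of a frame is unchanged by the substitutions
  \begin{enumerate}
  \item $\ell_i\mapsto\ell_i\circ G$, with $G$ symplectic and defined
    over $\cO$,
  \item $y_i\mapsto cy_i$, with $c\in\cO^*$,
  \item $y_i\mapsto y_i-\ell_i(\mathbf u)$, with
    $\mathbf u\in V_\cO[\![z]\!]$ and $\ord\chi_i(\mathbf u(0))>0$ for
    all $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The inverse of each substitution is of the same kind.
  So it is enough to show that each preserves integrality modulo a
  tautological ideal.

  The first substitution applies $G(\psi)$ at the legs, and adds to
  $E_{ij}$ the value of $\ell_i(\psi)\otimes\ell_j(\psi')$ on the
  integral bivector
  $(1-G(\psi)\otimes G(\psi'))\eta^{-1}/(\psi+\psi')$.
  So the new graph sum is a finite $\cO$-linear combination of gluings
  of old graph sums multiplied by $\psi$-classes.
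  The second substitution multiplies $\tOm_{g,n}$ by $c^{2-2g-n}$.

  After the third substitution, the graph sum is
  \[
    \sum_k\frac1{k!}\pi_*\tOm_{g,n+k}
    (\dots,\psi\mathbf u(\psi),\dots,\psi\mathbf u(\psi)).
  \]
  Indeed, a vertex that becomes unstable without the new legs
  contributes zero for dimension reasons.
  At every other vertex we use the standard identity
  \[
    \sum_k\frac1{k!}\pi_*\Bigl(\mathsf K[y]
    \prod_{j=n+1}^{n+k}\psi_ju(\psi_j)\Bigr)=\mathsf K[y-u].
  \]
  In each degree this is an identity of power series in $u(0)/y(0)$.
  By assumption, these series converge $t$-adically, and a limit of
  integral elements is integral.
\end{proof}

The next step is a form of the classical block diagonalization of
differential equations with a parameter \cite{Wa65}.

\begin{lemma}
  \label{lem:split}
  There is a symplectic $G$ over $\cO$ such that $(\ell_i\circ G,y_i)$
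  is a direct sum of frames on the modules $V_B$.
  If $B$ is unital, the vacuum of its frame lies in
  $e_B+zV_B[\![z]\!]$.
  In any $\cO$-basis of $V_B$, the row vectors
  $\lambda_i=\ell_i\circ G|_{V_B}$, $i\in B$, satisfy
  \begin{equation}
    \label{eq:block}
    z\dot\lambda_i=\lambda_i\,(\chi_i(X_0)-C(z)),
  \end{equation}
  where $C(z)$ is defined over $\cO$ and $C(0)=X_0\star$.
\end{lemma}
\begin{proof}
  Put
  \[
    \Pi_B=\sum_{i\in B}\ell_i(-z)^\sharp\otimes\ell_i(z),\qquad
    \mathbf v_B=\sum_{i\in B}y_i(z)\ell_i(-z)^\sharp.
  \]
  The $\Pi_B$ are complementary projectors with $\Pi_B^\dagger=\Pi_B$.
  From \eqref{eq:flat} we get
  \[
    z\partial_X\Pi_B=[X\star,\Pi_B],\qquad
    z\partial_X\mathbf v_B=X\star\mathbf v_B-\Pi_BX.
  \]
  Let $B$ be unital and take $X=e_B$, so that $X\star=\Pi_B(0)$.
  Write each coefficient of $\Pi_B$ in block form with respect to
  $V_B\oplus V_B^\perp$.
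  The first equation expresses its off-diagonal blocks through the
  preceding coefficient, and $\Pi_B^2=\Pi_B$ expresses its diagonal
  blocks through lower coefficients.
  Hence $\Pi_B$ is defined over $\cO$.
  Since the projectors sum to $1$, the same holds for a block that is
  not unital.
  For unital $B$, the second equation and
  $\Pi_B\mathbf v_B=\mathbf v_B$ give
  \[
    \mathbf v_B=\Pi_Be_B+z\partial_{e_B}\mathbf v_B
    +(\Pi_B-\Pi_B(0))\mathbf v_B.
  \]
  By induction, $\mathbf v_B\in e_B+zV_\cO[\![z]\!]$.

  Let $G_1=\sum_B\Pi_B\Pi_B(0)$.
  Then $G_1^\dagger G_1$ is block diagonal, so
  $G=G_1(G_1^\dagger G_1)^{-1/2}$ is symplectic and satisfies
  $\Pi_BG=G\Pi_B(0)$.
  This gives the direct sum, with vacua $G^{-1}\mathbf v_B$.
  Equation \eqref{eq:block} is \eqref{eq:flat} after a change of basis
  over $\cO[\![z]\!]$.
\end{proof}

The ideal of a direct sum is the sum of the ideals.
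If $B=\{i\}$ is trivial, then $\lambda_i(0)$ and $y_i(0)$ are units,
and \eqref{eq:block} shows that
$\dot\lambda_i/\lambda_i\in\cO[\![z]\!]$.
Integration constants lie in $\Bbbk$.
So $\lambda_i$, $\ell_i$ and $y_i$ are integral, and the ideal of $B$
is zero.

It follows that $\cI_D^\Omega=0$ if $D\nmid\disc$.
Otherwise $\cI_D^\Omega$ is the ideal of the nontrivial block.

\subsection{Equivalence of relations}
\label{sec:simple}

In this section we assume that the nontrivial block $B=\{+,-\}$ has
type (I).
By Theorem~\ref{thm:struct}, this covers the case $m=1$.

Choose a uniformizer $\tilde t$ with
$\tilde t^{m/2}\dd\tilde t=\beta t^{m/2}\dd t$, as differentials over
$\Bbbk$, and rescale $x$ so that $x^2=\tilde t^m$.
For the rest of the section we write $t$ for $\tilde t$, use a dot for
the derivative with respect to it, and put $p=t^{m/2}$.
Units of $V_B$ are squares.
So there is a unit $b$ such that $\eta(v,v')$ is the coefficient of $x$
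in $b^2vv'$.
In the basis $(b^{-1},b^{-1}x)$, the metric is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and
\eqref{eq:block} takes the form
\begin{equation}
  \label{eq:rank2}
  z\dot\lambda_\pm=\lambda_\pm(\pm p-C),\qquad
  C=J+\sum_{k\ge1}C_kz^k,\qquad
  J=\begin{pmatrix}0&t^m\\1&0\end{pmatrix}.
\end{equation}
Here $\lambda_\pm(0)=(1,\pm p)/\sqrt{\pm2p}$.
Differentiating the frame condition gives $C^\dagger=C$.

The vacuum is defined over $\cO$, and the first coordinate of its
constant term is a unit.
By Lemma~\ref{lem:operations}, we may replace it by $(1,0)^t$.
We may also apply any symplectic $G$ over $\cO$ and then reset the
vacuum.
This changes $C$ into $G^{-1}CG-zG^{-1}\dot G$.

Write $H=\diag(1,-1)$, and let $N_+$ and $N_-$ be the upper and lower
elementary nilpotent matrices.
The self-adjoint matrices are spanned by $1,N_+,N_-$, and the
anti-self-adjoint ones by $H$.
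So for odd $k$ we have $C_k=cH$.
As $[J,N_+]=-H$, this term is removed by $G=\exp(z^kcN_+)$, without
changing lower terms.
In particular, we may assume $C_1=0$.

The following is Hertling's genus one argument \cite{He01}, applied to
the block.

\begin{lemma}
  \label{lem:m1}
  For a block of type (I) of a CohFT, we have $m=1$.
\end{lemma}
\begin{proof}
  Let $\Lambda_0$ be the matrix with rows $\lambda_\pm(0)$.
  Then $\Gamma=\dot\Lambda_0\Lambda_0^{-1}$ is antisymmetric, with
  eigenvalues $\pm m/4t$.
  So $\Gamma_{+-}^2=-m^2/16t^2$.
  Equation \eqref{eq:rank2} reads
  \[
    z(\dot L+L\Gamma)=[pH,L]-z^2\Lambda_0C_2\Lambda_0^{-1}
    \pmod{z^3}.
  \]
  The coefficient of $z$ gives $(L_1)_{+-}=\Gamma_{+-}/2p$.
  For $r_\pm=(L_1)_{\pm\pm}$, the coefficient of $z^2$ then gives
  \[
    \dot r_\pm=\mp\frac{m^2}{32t^2p}+O(t^{-m/2}),\qquad\text{so}\qquad
    p(r_+-r_-)=\frac{m^2}{8(m+2)t}+O(1).
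  \]
  Let $v=(0,1)^t$.
  Evaluating \eqref{eq:rank2} on the vacuum gives $\chi_\pm(v)=\pm p$
  and $w_{\pm,1}(v)=m/4t$.
  Thus \eqref{eq:genus1} equals
  \[
    \frac m{48t}-\frac{m^2}{16(m+2)t}+O(1)
    =\frac{m(1-m)}{24(m+2)t}+O(1).
  \]
  The ideal of the frame lies in $\ker q$, so this has no pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
  We remove all the $C_k$ inductively.
  Odd $k$ has been treated above.
  Let $k$ be even, and suppose
  \[
    C=J+z^k(c_0+c_+N_++c_-N_-)+\cdots.
  \]
  The symplectic matrix $\exp(z^{k-1}(f_0+f_1J)+z^kf_2H)$ changes no
  lower term, and adds
  \[
    2f_2(N_--tN_+)-\dot f_0-(t\dot f_1+f_1)N_+-\dot f_1N_-
  \]
  to $C_k$.
  It therefore removes $C_k$ if
  \[
    \dot f_0=c_0,\qquad 2t\dot f_1+f_1=c_++tc_-,\qquad
    2f_2=\dot f_1-c_-.
  \]
  These equations are solvable in $\cO$, as in
  \cite[Lemma~3.4.3]{Ja18}.
  The product of all these matrices converges $z$-adically, so we may
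  assume $C=J$.

  The frame $\lambda^\circ_\pm$ of the $A_2$-theory solves the same
  equation.
  After a choice of signs, it has the same constant term.
  By \eqref{eq:rank2}, the pairing
  $h=\langle\lambda_\pm(z),\lambda_\mp^\circ(-z)\rangle$ satisfies
  $z\dot h=\pm2ph$, so it vanishes.
  Likewise, $c_\pm(z)=\langle\lambda_\pm(z),\lambda_\pm^\circ(-z)\rangle$
  is independent of $t$.
  Hence $\lambda_\pm=c_\pm(z)\lambda_\pm^\circ$ with
  $c_\pm(z)\in1+z\Bbbk[\![z]\!]$.

  An automorphism of $\overline K/K$ with $\sqrt t\mapsto-\sqrt t$
  exchanges the two covectors of each frame, up to sign.
  So $c_+(z)=c_-(z)$.
  This scalar is symplectic and defined over $\cO$, and can be removed
  by Lemma~\ref{lem:operations}.
  Both frames have vacuum $(1,0)^t$, so they now coincide.
  Thus $\cI_D^\Omega=\cP$.
\end{proof}

\subsection{Multiple components}
\label{sec:multiple}

Now let $m\ge2$.
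By Lemma~\ref{lem:m1}, the nontrivial block has type (II).
We return to the original frame of $\Omega$.

\begin{lemma}
  \label{lem:estimate}
  The smooth part of $\tOm_{g,n}$ is integral in degrees less than $g$.
\end{lemma}
\begin{proof}
  Trivial blocks contribute integral terms to \eqref{eq:smooth}.
  Let $i$ belong to the nontrivial block, and put
  $\nu=\ord\Delta_i\ge2$ and $Y=\Delta_ie_i$.
  We claim that
  \[
    \ord w_{ik}\ge-1-(k-1)\nu,\qquad k\ge1.
  \]
  For $k=1$ this follows from $w_{i1}=\frac12\dd\log\Delta_i$.
  For $k\ge2$, the recursion \eqref{eq:recursion} says
  \[
    \Delta_iw_{ik}=\partial_Yw_{i,k-1}
    -\sum_{j=1}^{k-1}w_{ij}(Y)\,w_{i,k-j}.
  \]
  Since $Y$ is logarithmic and $w_{ij}$ is closed, induction and
  Lemma~\ref{lem:closed} give $\ord w_{ij}(Y)\ge-(j-1)\nu$.
  So every term on the right has order at least $-1-(k-2)\nu$, which
  proves the claim.

  It follows that $\ord w_{ik}\ge-k\nu$.
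  Integrating $\dot a_{ik}=w_{i,k+1}(X_0)$ gives
  $\ord a_{ik}\ge-k\nu$.
  Hence the degree $d$ part of the $i$th summand of \eqref{eq:smooth}
  has order at least $(g-1-d)\nu$.
\end{proof}

Forgetful push-forwards lower the degree, so we still have to control
the ideal generated by the poles.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
  For a forgetful map $\pi\colon\Mbar_{g,n}\to\Mbar_{g,n'}$, possibly
  the identity, let $\rho_\pi(\alpha)$ be the smooth part of
  $\pi_*\alpha$ in degrees less than $g$.
  Define
  \[
    \cJ_{g,n}=\{\alpha\in\ker q:\ \rho_\pi(\alpha\beta)=0
    \text{ for all $\pi$ and all }\beta\in\cS_{g,n}\}.
  \]
  We use the following observation about a gluing map $\xi$ with one
  node.
  \begin{itemize}
  \item[$(*)$] The map $\rho_\pi\xi_*$ vanishes unless $\xi$ attaches a
    genus zero curve carrying at most one marking retained by $\pi$.
    In that case
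    $\rho_\pi\xi_*(\alpha\otimes\alpha_0)
    =\rho_{\pi'}(\alpha)\int q(\alpha_0)$, where $\alpha_0$ is the
    genus zero factor and $\pi'$ is the induced forgetful map.
  \end{itemize}
  By $(*)$ and the projection formula, $\cJ$ is a tautological ideal.
  We will show that $\cI_D^\Omega\subseteq\cJ$.
  For this it suffices to prove that
  \[
    \rho_\pi\bigl(\beta\cdot\tOm_{g,n}(v_1,\dots,v_n)\bigr)
  \]
  has coefficients in $\cO$, for all $\pi$, all decorated graphs
  $\beta$ and all $v_j\in V$.
  We fix $g\ge1$ and use induction on $n$.

  If $\beta$ has an edge, we apply the gluing axiom and $(*)$.
  The genus zero integrals lie in $A$, and the genus $g$ factor has
  fewer markings.

  So let $\beta$ be a monomial in $\kappa$- and $\psi$-classes.
  Suppose that $\pi$ forgets the marking $j$ and that
  $\psi_j\nmid\beta$.
  Write $\pi=\pi'\pi_j$, where $\pi_j$ forgets only $j$, and let
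  $\beta'$ be the same monomial on $\Mbar_{g,n-1}$.
  By \eqref{eq:shift} for $\tOm$,
  \[
    \rho_\pi(\pi_j^*\beta'\cdot\tOm_{g,n})
    =\partial_{v_j}\rho_{\pi'}(\beta'\cdot\tOm_{g,n-1}),
  \]
  and this has coefficients in $\cO$ by induction.
  The difference $\beta-\pi_j^*\beta'$ consists of graphs with edges,
  and of monomials divisible both by $\psi_j$ and by the $\psi$-part of
  $\beta$.
  Repeating this step, we may assume that $\beta$ is divisible by
  $\psi_j$ for every forgotten marking $j$.

  Now graphs with edges in $\tOm_{g,n}$ contribute nothing.
  Indeed, a genus zero curve as in $(*)$ with $k$ forgotten markings
  has at most $k-1$ moduli, and it carries a class of degree at least
  $k$.
  So only the smooth part of $\tOm_{g,n}$ contributes.
  Multiplication by $\beta$ followed by $\pi_*$ does not lower degrees,
  and Lemma~\ref{lem:estimate} completes the induction.
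\end{proof}

We saw in Section~\ref{sec:local} that only factors of $\disc$
contribute to $\cI^\Omega$.
If none of them is simple, then no element of $\cI^\Omega_{2,0}$ has
smooth part $\kappa_1$, and so $\cI^\Omega\not\supseteq\cP$.
This finishes the proof of Theorem~\ref{thm:main}.

\subsection{An example}
\label{sec:example}

We now prove Theorem~\ref{thm:example}.
We start from the algebra $\CC[x]/(x^7-t^7)$ and replace one of its
idempotents by $22$ copies.
The number of copies is chosen to satisfy the variance identity of
\cite{He01}, which removes the pole in genus one.

\subsubsection{The frame}

Let $V=V'\oplus V''$ be an orthogonal sum.
Here $V'$ has a basis $b_0,\dots,b_6$ with
$\eta(b_a,b_{a'})=\delta_{a+a',6}$, and
\[
  V''=\Bigl\{(u_1,\dots,u_{22})\in\CC^{22}:\ \sum_cu_c=0\Bigr\}
\]
carries the standard form.
We give $b_a$ the weight $|b_a|=a$, and $V''$ the weight $3$.
Define an endomorphism $C$ of $V$ by
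\[
  Cb_a=b_{a+1}\quad(a<6),\qquad Cb_6=t^7b_0,\qquad C|_{V''}=t.
\]

On $V'$, let $\Lambda_0$ be the matrix with entries
$(\zeta t)^{a-3}/\sqrt7$, where $\zeta^7=1$ and $0\le a\le6$.
Its rows are orthonormal covectors.
With $\Theta=\diag(\zeta)$, we have $\Lambda_0C=t\Theta\Lambda_0$ and
$t\dot\Lambda_0=M\Lambda_0$, where
$M=\Lambda_0\diag(a-3)\Lambda_0^{-1}$.
The matrix $M$ is constant and antisymmetric, and $\tr M^2=28$.

Since $\Theta$ has distinct entries and $M$ has zero diagonal, the
equations
\begin{equation}
  \label{eq:example}
  Q_0=1,\qquad[\Theta,Q_{k+1}]=Q_k(M-2k)
\end{equation}
have a unique solution.
The $k$th equation gives the off-diagonal part of $Q_{k+1}$, and the
diagonal of the next equation gives its diagonal.
Let $\lambda_\zeta$ be the rows of $\sum_kQ_k(z/t^2)^k\Lambda_0$,
extended by zero on $V''$.
Then \eqref{eq:example} says that
$z\dot\lambda_\zeta=\lambda_\zeta(\zeta t-C)$.

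The pairing $h=\langle\lambda_\zeta(z),\lambda_{\zeta'}(-z)\rangle$ is
a series in $z/t^2$ with $z\dot h=(\zeta-\zeta')th$.
Hence $h=\delta_{\zeta\zeta'}$.
We therefore obtain a frame on $V$ by taking the $28$ covectors
\[
  \lambda_\zeta\quad(\zeta\ne1),\qquad
  \frac{\lambda_1}{\sqrt{22}}+u_c\quad(c=1,\dots,22)
\]
as the $\ell_i$, with vacuum $b_0$.
Here we use $\langle u_c,u_{c'}\rangle=\delta_{cc'}-\frac1{22}$.

The graph sum defines a CohFT $\Omega^t$ over $\CC[t^{\pm1}]$ with flat
unit $b_0$.
Each $\Delta_i$ is a nonzero multiple of $t^6$, and $b_1\star=C$.
The $t$-derivative of the frame is its variation $\delta_{b_1}$, so
Lemma~\ref{lem:shift} gives
\begin{equation}
  \label{eq:exshift}
  \dot\Omega^t_{g,n}=\pi_*\Omega^t_{g,n+1}(\dots,b_1).
\end{equation}
For homogeneous $v$, the value $\ell_i(v)$ is $t^{|v|-3}$ times a
series in $z/t^2$.
Hence the part of $\Omega_{g,n}^t(v_1,\dots,v_n)$ of degree $3g-3+n-k$
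is a constant class times $t^e$, where
\begin{equation}
  \label{eq:exponent}
  e=2k+\sum_{j=1}^n(|v_j|-2).
\end{equation}

\subsubsection{Extension to the discriminant}

We will show that a first pole would be a minimal class in the sense of
\cite{PZ18}, and then exclude it by the following lemma.
Its proof uses the standard decomposition of the cohomology of powers
of the universal curve, as in \cite{PTY21}.

\begin{lemma}
  \label{lem:span}
  Let $2g-3+n>0$, and fix $r>2k$ of the $n$ markings.
  Then $H^{2k}(\Mbar_{g,n})$ is spanned by push-forwards under gluing
  maps and by pull-backs under the maps $\pi_j$ forgetting one of these
  $r$ markings.
\end{lemma}
\begin{proof}
  The case $k=0$ is clear.
  For $g\le1$, the even cohomology is spanned by classes of strata
  \cite{Ke92,Pe14}.

  Let $g\ge2$, and let $f\colon\mathcal C\to M_g$ be the universal
  curve.
  Write $Rf_*\QQ=\QQ\oplus\mathbb K$, with $\mathbb K$ in cohomological
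  degrees $1$ and $2$.
  For the fiber power $\mathcal C^n$, we get
  \[
    H^{2k}(\mathcal C^n)=\bigoplus_{S\subseteq\{1,\dots,n\}}
    H^{2k}(M_g,\mathbb K^{\otimes S}).
  \]
  The summand for $S$ is pulled back from $\mathcal C^S$, and it
  vanishes if $|S|>2k$.
  So the $r$ pull-backs from $\mathcal C^{n-1}$ span
  $H^{2k}(\mathcal C^n)$.

  We now use mixed Hodge theory \cite{De74}.
  By strictness, the same statement holds for the lowest weight parts
  $W_{2k}H^{2k}$.
  Restriction to a dense open subset is surjective on these parts, so
  it also holds for $M_{g,n}$ and $M_{g,n-1}$.
  Lowest weight classes on $M_{g,n-1}$ lift to $\Mbar_{g,n-1}$.
  Finally, the kernel of $H^{2k}(\Mbar_{g,n})\to H^{2k}(M_{g,n})$ is
  spanned by push-forwards under gluing maps.
\end{proof}

\begin{lemma}
  The cohomology classes $\Omega^t_{g,n}$ are polynomial in $t$.
\end{lemma}
\begin{proof}
  We use induction on $3g-3+n$, with arguments from a homogeneous
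  basis.
  By \eqref{eq:exponent}, a pole requires an argument $b_0$ or $b_1$.
  On $\Mbar_{0,3}$ the value is then $\eta(v,v')$ or $\eta(Cv,v')$,
  which is polynomial.

  On $\Mbar_{1,1}$, only the integrals of $\Omega^t_{1,1}(b_0)$ and
  $\Omega^t_{1,1}(b_1)$ can have poles.
  We have $w_{i1}(b_0)=0$ and $w_{i1}(b_1)=3/t$.
  Each of the $22$ copies has diagonal entry
  $(L_1)_{ii}=(Q_1)_{11}/22t^2$.
  So by \eqref{eq:genus1}, the two integrals are
  \[
    -\frac{\tr Q_1}{2t^2}\qquad\text{and}\qquad
    \frac1t\Bigl(\frac{28\cdot3}{24}-\frac{\tr(\Theta Q_1)}2\Bigr).
  \]
  By \eqref{eq:example}, $[\Theta,Q_1]=M$, and $2Q_1$ has the same
  diagonal as $Q_1M$.
  As $Q_1$ is symmetric and $M$ is antisymmetric,
  $\tr Q_1=\frac12\tr(Q_1M)=0$ and
  \[
    \tr(\Theta Q_1)=\tfrac12\tr(\Theta Q_1M)
    =\tfrac14\tr([\Theta,Q_1]M)=\tfrac14\tr M^2=7.
  \]
  So both integrals vanish.

  In the remaining cases a marking can be forgotten.
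  If some argument is $b_0$, the class is a pull-back, and induction
  applies.
  Otherwise let $r$ be the number of arguments $b_1$, and consider a
  term $t^e\epsilon$ of degree $3g-3+n-k$ with $e<0$.
  By \eqref{eq:exponent}, $r>2k$.
  By induction and the gluing axiom, $\xi^*\epsilon=0$ for every gluing
  map.
  By induction and \eqref{eq:exshift}, $\pi_{j*}\epsilon=0$ for each of
  the $r$ markings.
  By Lemma~\ref{lem:span}, $\epsilon$ pairs to zero with all of
  $H^{2k}(\Mbar_{g,n})$.
  Poincar\'e duality gives $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $\Omega=\Omega^0$.
  This is a CohFT with flat unit.
  By \eqref{eq:exshift} and Taylor's formula, its shift by $tb_1$ is
  $\Omega^t$, so it is generically semisimple.
  By \eqref{eq:exponent}, $\Omega_{g,n}(v_1,\dots,v_n)$ has pure degree
  $3(g-1)+\frac12\sum|v_j|$.
  So $\Omega$ is homogeneous of conformal dimension $3$.

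  Give the coordinate dual to a basis vector $v$ the weight $2-|v|$.
  The shift does not depend on the coordinate of $b_0$.
  The coordinate $t$ has weight $1$, and the other $26$ coordinates $s$
  have weights at most $0$.
  The discriminant is homogeneous of weight $168$, and it restricts to
  a nonzero multiple of $t^{168}$ at $s=0$.
  It is therefore $t^{168}$ times a unit.

  It remains to prove convergence.
  By homogeneity, each coefficient of the shift has the form
  $\sum_\alpha c_\alpha t^{e_\alpha}s^\alpha$ with $e_\alpha\ge0$.
  The series $\sum_\alpha c_\alpha s^\alpha$ is the corresponding
  coefficient of the shift of $\Omega^1$ in the directions $s$.
  By Cotti's theorem \cite{Co21}, a formal Frobenius manifold over
  $\CC$ with flat unit and Euler field converges if it is semisimple at
  the origin.
  This applies to $\Omega^1$.
  So its $e_i$, $\chi_i$ and $\Delta_i^{\pm1/2}$ are holomorphic on some
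  polydisc.
  By \eqref{eq:recursion} and \eqref{eq:riccati}, its whole frame is
  holomorphic there.
  Hence all the series $\sum c_\alpha s^\alpha$ converge absolutely on
  one polydisc, and the shift of $\Omega$ converges for such $s$ and
  $|t|<1$.

  The last assertion follows from Theorem~\ref{thm:main}.
  On a small polydisc the discriminant is the connected hypersurface
  $t=0$, so the ideal defined there in \cite{Ja18} is also
  $\cI^\Omega$.
\end{proof}

\subsection{The opposite inclusion}
\label{sec:open}

Theorem~\ref{thm:main} determines exactly when
$\cI^\Omega\supseteq\cP$, and exactly when $\cI_D^\Omega=\cP$.
It gives the inclusion $\cI^\Omega\subseteq\cP$ only when the
discriminant is squarefree.
For multiple components we have neither a proof of this inclusion nor a
counterexample, and the argument of \cite{Ja18} does not apply to them.
The inclusion is not automatic, since Pixton's relations are not
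complete in cohomology \cite{CKPPPS26}.

\end{document}
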